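\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\FS}{\omega_{FS}}

\begin{document}

\begin{center}
{\Large\bf Projective Manifolds That Are $p$-Hyperbolic\\[1ex] but Not Strongly $p$-Hyperbolic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Kasuya and Popovici defined three notions of partial $p$-hyperbolicity for compact complex manifolds of dimension $n$, proved that each implies the next and left open whether the last two differ. We determine, for all $1\leq p\leq n-1$, which of these implications can be reversed. The main result is that, whenever $2\leq p\leq n-1$, some projective $n$-fold receives a non-degenerate holomorphic map from $\C^p$ satisfying the Ahlfors area-volume condition, but none of subexponential growth. For $p\geq 3$ the map is explicit. For $p=2$ it is obtained from the iterates of an automorphism of an elliptic threefold, which are assembled over a Fatou--Bieberbach domain.}

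\vspace{2ex}

\section{Introduction}\label{section:Introduction}

This paper compares the notions of partial hyperbolicity introduced by Kasuya and Popovici in [KP25]. Let $X$ be a compact complex manifold of dimension $n\geq 2$, let $p\in\{1,\dots,n-1\}$ and let $E\subset T^{1,0}X$ be a $C^\infty$ complex subbundle of rank $\geq p$. The first notion is metric and modelled on Gromov's K\"ahler hyperbolicity. The other two forbid the non-degenerate holomorphic maps $\C^p\to X$ tangent to $E$ that grow slowly, in one of two senses. The maps excluded by {\it partial $p$-hyperbolicity} are those of {\it subexponential growth}. The {\it strong} variant excludes all those satisfying the {\it Ahlfors condition}: along some sequence of radii, the area of the sphere is negligible compared to the volume of the ball. The definitions are recalled in \S\ref{section:growth}.

The main theorem of [KP25] (Theorem 1.1 there) states that, in the $E$-directions:
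$$(\star)\qquad\begin{array}{c} X \mbox{ is {\bf partially $p$-K\"ahler hyperbolic}}\\ \Downarrow\ {\rm (I)}\\ X \mbox{ is {\bf strongly partially $p$-hyperbolic}}\\ \Downarrow\ {\rm (II)}\\ X \mbox{ is {\bf partially $p$-hyperbolic}.}\end{array}$$
Its authors note that they know of no manifold separating the last two notions, and they raise the possibility of a projective one. We settle the converses in $(\star)$ over the whole range of $n$ and $p$. When $E=T^{1,0}X$, the word ``partially'' is dropped.

\begin{The}\label{The:main} Let $n\geq 2$ and $p\in\{1,\dots,n-1\}$.

\vspace{1ex}

(a)\, If $p\geq 2$, there is a {\bf projective} manifold of dimension $n$ that is {\bf $p$-hyperbolic} but {\bf not strongly $p$-hyperbolic}.

\vspace{1ex}

(b)\, If $p=1$, implication {\rm (II)} is an {\bf equivalence} for every $(X,E)$. Both notions mean that $X$ contains no non-constant entire curve tangent to $E$.

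\vspace{1ex}

(c)\, For every $p$, the converse of {\rm (I)} fails on some projective manifold of dimension $n$.
\end{The}

The substance of the theorem is (a). Parts (b) and (c) follow from known arguments and complete the picture. For $p=n-1$, $p$-hyperbolicity is the {\it divisorial hyperbolicity} of [MP23]. A map satisfying the Ahlfors condition induces a closed positive current, called an Ahlfors current ([KP25, Theorem 4.2]). Hence we get

\begin{Cor} In every dimension $n\geq 3$, there is a {\bf divisorially hyperbolic} projective manifold that carries an {\bf Ahlfors current} induced by a holomorphic map from $\C^{n-1}$.
\end{Cor}

In \S\ref{section:p3} we treat $p\geq 3$. The example is a product of an elliptic surface over an elliptic curve with $\Proj^1$ and other curves. The canonical bundle of the surface forces the $(p-1)$-dimensional volumes to grow at least like $e^{cr^2}$. The factor $\Proj^1$ lets the $p$-dimensional volume concentrate where this growth is not seen.

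The case $p=2$ is harder and occupies \S\ref{section:gluing} and \S\ref{section:p2}. The example is a fibre product of two surfaces over $\Proj^1$. One of them has hyperbolic fibres. The other is an elliptic surface with no section and with a fibrewise translation of infinite order. High powers of the translation produce holomorphic balls whose boundary area is small compared to their volume. We show that all these balls factor through one holomorphic map from $\C^4$, and then join them into a single entire map.

In \S\ref{section:rest} we prove (b) and (c). We also observe there that, on a projective manifold with linear fundamental group, the conclusion of (I) holds with no growth condition at all (Proposition \ref{Prop:linear}).

\vspace{2ex}

{\bf Relation to earlier work.}

\vspace{1ex}

$\bullet$\, For $E=T^{1,0}X$, $p$-hyperbolicity has since been deduced from weaker metric hypotheses; see [Khe25] and the references there. Khelifati [Khe26] studies many examples and shows that for $p\geq 2$ the notion is strictly weaker than $p$-measure hyperbolicity. For $p=1$ and $E=T^{1,0}X$, its equivalence with Brody hyperbolicity is proved in [Khe26, Remark 2.5] and, for surfaces, by Marouani [Mar26]. Our proof of (b) is theirs. Divisorially hyperbolic manifolds that are not balanced hyperbolic are given in [Mar26]. To our knowledge, the converse of (II) was open for every $p\geq 2$.

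\vspace{1ex}

$\bullet$\, We borrow several ideas. The domination of elliptic surfaces by the fibrewise exponential is due to Buzzard and Lu [BL00]. Noguchi and Winkelmann [NW11] use holomorphic forms to bound the growth of entire maps from below. Proposition \ref{Prop:dominant} uses singular volume forms in the manner of Carlson and Griffiths [CG72]. Bounding the boundary term by a ratio of two consecutive degrees is de Th\'elin's method [dT10]. The gluing in \S\ref{section:gluing} is inspired by the thin necks of Forn\ae ss and Stout [FS77]; for the patching of discs into entire curves with prescribed Ahlfors currents, see [CFX25].

\section{Growth conditions}\label{section:growth}

\subsection{Definitions}

On $\C^p$, let $\rho(x)=|x|$ and $\tau=\rho^2$, and let $B_r$ and $S_r$ be the ball and the sphere of radius $r$ about $0$. Lebesgue measure is denoted by $d\lambda$. We put $d^c=i(\bar\partial-\partial)$ and $\FS=dd^c\log(1+|\zeta|^2)$ on $\Proj^1$. For a volume form $\Psi$, we write $dd^c\log\Psi$ for $dd^c$ of the logarithm of its coefficient in holomorphic coordinates. The signs $\lesssim$ and $\asymp$ denote inequalities up to positive constant factors. Throughout, $T=\C/\Lambda$ with $\Lambda=\Z+i\Z$.

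Let $f$ be a holomorphic map from a neighbourhood of $\overline B_r$ to a compact Hermitian manifold $(X,\omega)$. It is {\it non-degenerate} if it has rank $p$ at some point. Let $d\mu=f^\star\omega^p/p!$ and let $d\sigma$ be the area measure induced on $S_r$ by $f^\star\omega$. Set
$$V(r)=\int_{B_r}d\mu,\qquad A(r)=\int_{S_r}d\sigma,\qquad I(r)=\int_{S_r}d^c\tau\wedge\frac{f^\star\omega^{p-1}}{(p-1)!}.$$
We write $V_f$ and $A_f$ when the map must be specified. Since $A(r)$ is the integral of the $(2p-1)$-dimensional Jacobian of $f_{|S_r}$, both $A(r)$ and $V(r)$ depend continuously on $f$ in the $C^1$ topology. For non-degenerate $f$ we have $I(r)=\int_{S_r}|d\tau|\,d\sigma$, norms of $1$-forms being taken with respect to $f^\star\omega$.

\begin{Def}[{[MP23], [KP25]}]\label{Def:growth} A non-degenerate holomorphic map $f:\C^p\to X$ has {\bf subexponential growth} if
$$\mbox{(i)}\quad I(r)\lesssim r\,V(r)\ \mbox{ for all large } r,\qquad\mbox{and}\qquad\mbox{(ii)}\quad\liminf_{r\to\infty}\frac{\log V(r)}{r}=0.$$
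It satisfies the {\bf Ahlfors condition} if $\liminf_{r\to\infty}A(r)/V(r)=0$.
\end{Def}

In [KP25], (ii) is written as $\limsup_{b\to\infty}(b/C-\log F(b))=+\infty$ for all $C>0$, where $F(b)=\int_0^bV$. The two forms are equivalent because $V(b-1)\leq F(b)\leq bV(b)$. None of these conditions depends on $\omega$.

\begin{Def}[{[KP25]}] In the $E$-directions, the manifold $X$ is:

\vspace{1ex}

$\bullet$ {\bf partially $p$-hyperbolic} if no non-degenerate holomorphic map $\C^p\to X$ tangent to $E$ has subexponential growth;

$\bullet$ {\bf strongly partially $p$-hyperbolic} if no such map satisfies the Ahlfors condition;

$\bullet$ {\bf partially $p$-K\"ahler hyperbolic} if some Hermitian metric is a sum $\omega_E+\omega_{nE}$ of smooth semi-positive $(1,1)$-forms, where $\omega_{nE}$ vanishes on $E$ and the lift of $\omega_E^p$ to the universal cover of $X$ has a bounded primitive.
\end{Def}

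\subsection{Preliminary observations}

The coarea formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eqn:coarea}\int_0^RA(r)\,dr=\int_{B_R}|d\rho|\,d\mu,\qquad A(r)^2\leq\frac{I(r)\,V'(r)}{2r}.\end{equation}
If $\omega$ is K\"ahler, the Stokes theorem gives
\begin{equation}\label{eqn:I}I(r)=\int_{B_r}dd^c\tau\wedge\frac{f^\star\omega^{p-1}}{(p-1)!}.\end{equation}

A map cannot have subexponential growth if $V(r)\geq e^{cr}$ for all large $r$, or if $I(r)\geq e^{cr}$ for all large $r$, with $c>0$. Such bounds will mostly come from the following

\begin{Lem}\label{Lem:Jensen} Let $J\geq 0$ be a continuous function on $\C^p$ with $\log J$ plurisubharmonic. Suppose that, on some affine complex line, $J\not\equiv 0$ and the mass of $dd^c\log J$ on the disc of radius $r$ is $\gtrsim r^2$ for large $r$. Then $\int_{B_r}J\,d\lambda\geq e^{cr^2}$ for some $c>0$ and all large $r$.
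\end{Lem}

\noindent{\it Proof.} Jensen's formula on the line gives $\sup_{B_r}\log J\gtrsim r^2$ for large $r$. Since $J$ is subharmonic, $\sup_{B_r}J\lesssim\int_{B_{r+1}}J\,d\lambda$. \hfill$\Box$

\vspace{2ex}

Entire maps to a curve of genus $2$ are constant. So multiplying $X$ by such a curve changes neither its $p$-hyperbolicity nor its strong $p$-hyperbolicity. To prove Theorem \ref{The:main}(a), it therefore suffices to find, for each $p\geq 2$, a projective manifold of dimension $p$ or $p+1$ with the following property:

\vspace{1ex}

\noindent$(P_p)$\, {\it some non-degenerate holomorphic map from $\C^p$ satisfies the Ahlfors condition, but none has subexponential growth.}

\section{Examples for $p\geq 3$}\label{section:p3}

\subsection{An elliptic surface over $T$}

Let $\theta(z)=\sigma(z-\frac14)\,\sigma(z+\frac14)$, where $\sigma$ is the Weierstrass sigma function of $\Lambda$. The function $\|\theta\|:=|\theta(z)|\,e^{-\pi|z|^2}$ is $\Lambda$-periodic. Differentiating its logarithm gives
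\begin{equation}\label{eqn:theta}|\theta'/\theta|\lesssim|z|+\|\theta\|^{-1}.\end{equation}

Let $C\to T$ be a double cover branched at $\pm\frac14$, with involution $\iota$. Its pullback to $\C$ is the curve $s^2=\theta(z)$. Denote by $u$ the coordinate on a second copy of $T$, and let $S$ be the minimal resolution of the nodal projective surface $(C\times T)/(\iota,-1)$. The fibration $z:S\to T$ has two singular fibres. Over a node $s=u=0$, the surface $S$ has the two charts $(s^2,\,u/s)$ and $(u^2,\,s/u)$; the other nodes are obtained by translating $u$.

The form $\nu=dz\wedge du/s$ is holomorphic and nowhere zero on the covering space $S\times_T\C$. Moreover, $e^{\pi|z|^2}\nu\wedge\bar\nu$ descends to a smooth positive volume form on $S$. Off the singular fibres, this form is a constant multiple of $\|\theta\|^{-1}d\lambda(z)\,d\lambda(u)$.

Setting $u=sw$ defines a holomorphic map
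$$\Phi:\C^2\longrightarrow S,\qquad (z,w)\longmapsto[(z,s),\,sw].$$
The first of the two charts shows that $\Phi$ is a local biholomorphism, also where $\theta(z)=0$. The function $u^2=w^2\theta(z)$ is entire on $\C^2$.

\begin{The}\label{The:p3} For every $p\geq 3$, the projective manifold $Y=S\times\Proj^1\times T^{p-3}$ has property $(P_p)$. More precisely:

\vspace{1ex}

(a)\, every non-degenerate holomorphic map $\C^p\to Y$ has $I(r)\geq e^{cr^2}$ for some $c>0$ and all large $r$;

(b)\, the map
$$f:\C^3\times\C^{p-3}\longrightarrow Y,\qquad f(z,w,y,t)=\big(\Phi(z,w),\ y-w^2\theta(z),\ t\bmod\Lambda^{p-3}\big),$$
satisfies the Ahlfors condition.
\end{The}

\subsection{Proof of Theorem \ref{The:p3}}

We equip $Y$ with a product K\"ahler metric $\omega$.

\vspace{1ex}

\noindent{\it Proof of (a).} Let $g:\C^p\to Y$ be non-degenerate. Its $S$-component lifts to $S\times_T\C$, so $z$ becomes a non-constant entire function. Let $h_1,\dots,h_p$ be the coefficients of the non-zero holomorphic $(p-1)$-form $g^\star(\nu\wedge dt_1\wedge\dots\wedge dt_{p-3})$. The pullback to $Y$ of the volume form of $S\times T^{p-3}$ is $\lesssim\omega^{p-1}$. So (\ref{eqn:I}) gives
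$$I(r)\gtrsim\int_{B_r}J\,d\lambda,\qquad\mbox{where}\quad J=e^{\pi|z|^2}\sum_j|h_j|^2.$$
On a general line, the mass of $dd^c|z|^2$ on the disc of radius $r$ is $\gtrsim r^2$. Lemma \ref{Lem:Jensen} applies.

\vspace{1ex}

\noindent{\it Proof of (b).} Put $\zeta=y-u^2$ and let $R$ be large. Off $\{\theta=0\}$, we may use $(z,u,\zeta,t)$ as local coordinates, and
\begin{equation}\label{eqn:dmu}d\mu\asymp\frac{d\lambda(z)\,d\lambda(u)}{\|\theta\|}\ \frac{d\lambda(\zeta)}{(1+|\zeta|^2)^2}\ d\lambda(t).\end{equation}

$\bullet$ {\it The volume.} Fix a small $c_0>0$. The conditions
$$|z|<R/4,\quad\|\theta\|>c_0,\quad|u|^2<R/4,\quad|\zeta|<1,\quad|t|<R/4$$
imply $|w|\lesssim\sqrt R$ and $|y|<R/4+1$, so they define a subset of $B_R$. Hence $V(R)\gtrsim R^{2p-3}$.

\vspace{1ex}

$\bullet$ {\it The norm of $d\rho$.} Let $\delta$ be the norm of a section defining the reduced union of the singular fibres of $S$. This divisor has normal crossings, so $\delta^{-3/2}$ is integrable on $S$. In the charts above, one checks that
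$$\delta\lesssim\|\theta\|^{1/2},\qquad|du|\lesssim\|\theta\|^{1/2}/\delta,\qquad|dz|\lesssim\min(1,\,\|\theta\|/\delta).$$
Since $|s|=\|\theta\|^{1/2}e^{\pi|z|^2/2}$, we have $(1+|z|)\,|w|\lesssim|u|/\delta$. From $dw=du/s-(w\theta'/2\theta)\,dz$, $dy=d\zeta+2u\,du$ and (\ref{eqn:theta}), we get
$$|dw|\lesssim\frac{1+|u|+|w|}{\delta},\qquad|dy|\lesssim 1+|\zeta|^2+\frac{|u|}{\delta}.$$
On $B_R$ we have $|u|^2\leq R+|\zeta|$ and $|w|^2\lesssim R\,|u|/\delta$. Therefore
\begin{equation}\label{eqn:drho}|d\rho|\lesssim 1+|\zeta|^2+(R+|\zeta|)^{3/4}\,\delta^{-3/2}\qquad\mbox{on } B_R.\end{equation}

$\bullet$ {\it The areas.} For fixed $\zeta$, the points of $B_R$ have $(z,w)$ in $D_\zeta:=\{|z|<R,\ |u^2+\zeta|<R\}$. The plane set $\{u:|u^2+\zeta|<R\}$ has area $\lesssim R^2/(R+|\zeta|)$. So $D_\zeta$ has volume $\lesssim R^4/(R+|\zeta|)$ for the metric pulled back by $\Phi$. The same plane set lies in two discs of radius $\sqrt R$. So almost every point of $S$ has $\lesssim R^3$ preimages in $D_\zeta$, and the integral of $\delta^{-3/2}$ over $D_\zeta$ is $\lesssim R^3$. By (\ref{eqn:coarea}), (\ref{eqn:dmu}) and (\ref{eqn:drho}),
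$$\int_0^RA(r)\,dr\lesssim R^{2p-6}\int_\C\bigg(\frac{(1+|\zeta|^2)\,R^4}{R+|\zeta|}+(R+|\zeta|)^{3/4}R^3\bigg)\frac{d\lambda(\zeta)}{(1+|\zeta|^2)^2}\lesssim R^{2p-3+3/4}.$$
Thus some $r\in[R/2,R]$ has $A(r)/V(r)\lesssim R^{-1/4}$. \hfill$\Box$

\section{From holomorphic balls to entire maps}\label{section:gluing}

The Ahlfors condition concerns concentric balls of a single map. We now show that unrelated balls suffice, as long as they factor through one entire map.

\begin{The}\label{The:gluing} Let $p\geq 2$ and let $\Xi:\C^N\to X$ be a holomorphic map to a compact Hermitian manifold. Suppose that for every $\varepsilon>0$ there is a holomorphic map $G$ from a neighbourhood of $\overline B_1\subset\C^p$ to $\C^N$ such that
$$1+A_{\Xi\circ G}(1)<\varepsilon\,V_{\Xi\circ G}(1).$$
Then there is a non-degenerate holomorphic map $\C^p\to X$ satisfying the {\bf Ahlfors condition}.
\end{The}

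The proof rests on the following lemma, in which $A[G]$ and $V[G]$ stand for $A_{\Xi\circ G}(1)$ and $V_{\Xi\circ G}(1)$.

\begin{Lem}\label{Lem:neck} Let $P$ and $G$ be holomorphic maps from a neighbourhood of $\overline B_1$ to $\C^N$. Then $P$ can be approximated, uniformly on compact subsets of $B_1$, by polynomial maps $P'$ such that
$$A[P']<A[P]+A[G]+1\qquad\mbox{and}\qquad V[P']>V[G]-1.$$
\end{Lem}

\noindent{\it Proof.} Write $x=(x_1,x')$, $e=(1,0)$ and $d=|1-x_1|$. Consider holomorphic maps $K$ with values in $\C^N$ that satisfy, at a point of $S_1$,
\begin{equation}\label{eqn:domination}|K|\lesssim 1,\qquad|\partial K/\partial x'|\lesssim 1,\qquad|\partial K/\partial x_1|\lesssim 1/d.\end{equation}
The tangent space of $S_1$ has an orthonormal basis on which $|dx_1|$ takes the values $1,|x'|,0,\dots,0$, and $|x'|\leq\sqrt{2d}$. By Hadamard's inequality, the Jacobian of $(\Xi\circ K)_{|S_1}$ is then $\lesssim d^{-3/2}$. This function is integrable on $S_1$, since the image of the measure of $S_1$ under $x_1$ is a multiple of $(1-|x_1|^2)^{p-2}d\lambda$. So uniform bounds (\ref{eqn:domination}) allow dominated convergence for the areas.

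\vspace{1ex}

$\bullet$ As $\eta\downarrow 0$, the maps
$$P+\frac{\eta}{1+\eta-x_1}\,\big(G(-e)-P(e)\big)$$
satisfy (\ref{eqn:domination}) uniformly and tend to $P$ in $C^1_{loc}(\overline B_1\setminus\{e\})$. Hence their areas tend to $A[P]$. At the cost of an arbitrarily small error, we may thus assume that $P(e)=G(-e)$.

\vspace{1ex}

$\bullet$ For $t\uparrow 1$, consider the automorphisms $m_t$ of the ball and the maps $K_t$ given by
$$m_t(x)=\bigg(\frac{x_1-t}{1-tx_1},\ \frac{\sqrt{1-t^2}\;x'}{1-tx_1}\bigg),\qquad K_t=P+G\circ m_t-P(e).$$
Then $K_t\to P$ in $C^1_{loc}(\overline B_1\setminus\{e\})$, while $K_t\circ m_{-t}=G+P\circ m_{-t}-P(e)$ tends to $G$ in $C^1_{loc}(\overline B_1\setminus\{-e\})$. In particular, $\liminf V[K_t]\geq V[G]$.

Split $S_1$ into the set $\{d\geq\sqrt{1-t}\}$ and its complement. On the first set, $K_t$ satisfies (\ref{eqn:domination}) uniformly, because $|1-tx_1|\geq td$. The complement is sent by $m_t$ into $\{|1+x_1|\geq\frac12\sqrt{1-t}\}$. There, by symmetry, $K_t\circ m_{-t}$ satisfies (\ref{eqn:domination}) with $|1+x_1|$ in place of $d$. Area is invariant under reparametrisation, so $\limsup A[K_t]\leq A[P]+A[G]$. It remains to fix $t$ close to $1$ and to take a Taylor polynomial of $K_t$. \hfill$\Box$

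\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:gluing}.} Start with $P_0=0$. Given a polynomial map $P_{j-1}$, apply Lemma \ref{Lem:neck} to $P(x)=P_{j-1}(jx)$ and to a map $G$ given by the hypothesis with $\varepsilon$ small enough. After scaling back, we get a polynomial map $P_j$, as close to $P_{j-1}$ as we wish on $\overline B_{j-1/2}$, such that
$$1+A_{\Xi\circ P_j}(j)<V_{\Xi\circ P_j}(j)/j.$$
If the approximations are close enough, the $P_j$ converge locally uniformly to an entire map $P_\infty$, and $f=\Xi\circ P_\infty$ has $1+A_f(j)\leq V_f(j)/j$ for all $j$. \hfill$\Box$

\section{A projective threefold for $p=2$}\label{section:p2}

\subsection{Construction}

{\it (I)\, A surface with hyperbolic fibres.} Let $M=T\times\Proj^1$, with coordinates $(z,w)$ and a K\"ahler form $\omega_M$. Let $H$ be a high power of an ample line bundle on $M$, equipped with a metric whose curvature form $\Theta_H=-dd^c\log\|\cdot\|^2$ satisfies
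\begin{equation}\label{eqn:H}dd^c\log\omega_M^2+\tfrac12\,\Theta_H\geq\omega_M.\end{equation}
Two general sections $P_0,P_1$ of $H$ span a Lefschetz pencil. Its members are irreducible curves of geometric genus $\geq 2$ with at most one node, so {\it they contain no non-constant entire curve}. Its base points are simple, have $w\neq\infty$ and have distinct images in $T$.

Let $W$ be the blow-up of $M$ at the base points and let $Q_W=P_1/P_0:W\to\Proj^1$. The form $\omega_W=\omega_M+Q_W^\star\FS$ is K\"ahler on $W$.

\vspace{2ex}

\noindent{\it (II)\, An elliptic surface with no section.} The properties we need are gathered in the following

\begin{Lem}\label{Lem:Z} There exist a smooth projective surface $Z$ with a K\"ahler form $\omega_Z$, an elliptic fibration $Q_Z:Z\to\Proj^1$ and an automorphism $\alpha$ of $Z$ over $\Proj^1$ such that:

\vspace{1ex}

(a)\, $Q_Z$ has no section and $K_Z=Q_Z^\star\Oc(1)$;

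(b)\, for every holomorphic map $q:\C^2\to\Proj^1$, there are a holomorphic map $F:\C^2\times\C\to Z$ with $Q_Z\circ F(b,t)=q(b)$ and a holomorphic function $\ell$ near $0\in\C^2$ such that $\alpha\circ F(b,t)=F(b,\,t+\ell(b))$ for all $b$ near $0$ and all $t$;

(c)\, along some sequence of integers $k\geq 1$, there are numbers $m_k\to\infty$ such that $(\alpha^k)^\star\omega_Z/m_k$ converges weakly to $Q_Z^\star\nu$, where $\nu$ is a non-zero positive measure on $\Proj^1$.
\end{Lem}

\noindent{\it Proof.} Let $Q_0:Z_0\to\Proj^1$ be the Weierstrass surface $y^2=x^3+a_{12}\,x+a_9^2$, where $a_{12}$ and $a_9$ are general binary forms of degrees $12$ and $9$. It is smooth and its singular fibres are $36$ nodal cubics. The section $s=(0,a_9)$ has infinite order, since every non-zero section has positive height when all the fibres are irreducible ([Shi90, Theorem 8.6]).

We use Kodaira's theory of twists ([Kod63]; see also [FM94, \S1.5]). The smooth locus of $Q_0$ is a family of groups acting on $Z_0$, with Lie algebra bundle $\Oc(-3)$. Its sheaf $\mathcal S$ of holomorphic sections sits in the exact sequence
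$$0\longrightarrow R^1Q_{0\star}\Z\longrightarrow\Oc(-3)\stackrel{\exp}{\longrightarrow}\mathcal S\longrightarrow 0.$$
Regluing $Z_0$ by a cocycle of translations gives an elliptic surface with the same Lie algebra bundle. This surface has a section if and only if the class of the cocycle in $H^1(\Proj^1,\mathcal S)$ is zero. It is projective if and only if that class is torsion.

The kernel of $H^1(\Proj^1,\Oc(-3))\to H^1(\Proj^1,\mathcal S)$ is the image of $H^1(\Proj^1,R^1Q_{0\star}\Z)$. It is finitely generated and, by Hodge theory, it spans $H^1(\Proj^1,\Oc(-3))=H^2(Z_0,\Oc)\neq 0$ over $\R$. Choose a cocycle $(\xi_{ij})$ of $\Oc(-3)$ whose class lies in the $\Q$-span of this kernel but not in the kernel. Let $Z$ be the twist of $Z_0$ by $(\exp\xi_{ij})$. It is projective and has no section, and the canonical bundle formula completes (a). Translation by $s$ commutes with the regluing, so it defines an automorphism $\alpha$ of $Z$ of infinite order.

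\vspace{1ex}

(b)\, By Cartan's Theorem B, the pullback of $(\xi_{ij})$ under $q$ is the coboundary of some cochain $(\xi_i)$. The maps $\exp\xi_i$ glue to a lift $F_0:\C^2\to Z$ of $q$. Let $e$ be a nowhere vanishing section of $q^\star\Oc(-3)$ and put $F(b,t)=\exp(t\,e(b))\cdot F_0(b)$. Near $0$ we can write $s\circ q=\exp(\ell e)$.

\vspace{1ex}

(c)\, Take $\omega_Z$ in an integral class and put $m_k=\int_Z(\alpha^k)^\star\omega_Z\wedge\omega_Z$. A holomorphic vector field on $Z$ induces one on $\Proj^1$ with $36$ zeros. It is therefore vertical, hence a section of $\Oc(-3)$, hence zero. So only finitely many automorphisms of $Z$ fix the class of $\omega_Z$ ([Lie78]). If the $m_k$ were bounded, the classes of the $(\alpha^k)^\star\omega_Z$ would be finite in number and $\alpha$ would have finite order.

Thus, along a subsequence, $m_k\to\infty$ and $(\alpha^k)^\star\omega_Z/m_k$ converges to a closed positive current of mass $1$. Its class has square zero and degree zero on the fibres. By the Hodge index theorem, the current equals $c\,Q_Z^\star\FS+dd^c\varphi$ with $\varphi$ quasi-plurisubharmonic. The maximum principle shows that $\varphi$ is constant on the fibres, so the current is a pullback. \hfill$\Box$

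\vspace{2ex}

\noindent{\it (III)\, The threefold.} After composing $Q_Z$ with an automorphism of $\Proj^1$, we may assume that $Q_W$ and $Q_Z$ have no common critical value. Then
$$X=W\times_{\Proj^1}Z$$
is a smooth projective threefold. We equip it with $\omega=\omega_W+\omega_Z$ and let $\alpha$ act on it through $Z$.

\begin{The}\label{The:p2} The threefold $X$ has property $(P_2)$.
\end{The}

\subsection{No entire map has subexponential growth}\label{subsection:fast}

Let $f=(f_W,f_Z):\C^2\to X$ be non-degenerate and put $q=Q_W\circ f_W=Q_Z\circ f_Z$. The map $q$ is not constant: otherwise $f_W$ would be constant and $f$ would take its values in a curve. We denote by $z$ a lift to $\C$ of the $T$-component of $f_W$.

On $B_r$ we shall use the function $\chi=r^2-\tau$ and the Bergman form
$$\omega_B=-dd^c\log\chi=\frac{dd^c\tau}{\chi}+\frac{d\tau\wedge d^c\tau}{\chi^2},\qquad\mbox{for which}\quad\omega_B^2=\mbox{const}\cdot\frac{r^2}{\chi^3}\,d\lambda.$$

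\begin{Prop}\label{Prop:dominant} The map $f_Z$ is non-degenerate.
\end{Prop}

\noindent{\it Proof.} Suppose that $f_Z$ has generic rank $1$. By Remmert's rank theorem, it maps small neighbourhoods of any point onto irreducible germs of curves. So it factors through the Riemann surface whose points are the irreducible germs of curves in $Z$. Passing to the universal cover of a component, we get
$$f_Z=\gamma\circ h,\qquad h:\C^2\to\mathcal R,\qquad\gamma:\mathcal R\to Z,$$
where $\mathcal R$ is $\C$ or $\Proj^1$ by Liouville's theorem. Put $q_1=Q_Z\circ\gamma$. Since $q_1\circ h=Q_W\circ f_W$ and $f$ is non-degenerate, $f_W$ is non-degenerate. We will build a negatively curved volume form on $\C^2$.

\vspace{1ex}

$\bullet$ {\it A weight on $\mathcal R$.} Let $\beta=i\,d\zeta\wedge d\bar\zeta/(1+|\zeta|^2)^a$, with $a=2$ if $\mathcal R=\Proj^1$ and $a=9/8$ if $\mathcal R=\C$. Then $dd^c\log\beta=-a\,\FS$. If $\mathcal R=\Proj^1$, then $\deg q_1\geq 2$ because $Q_Z$ has no section. If $\mathcal R=\C$, then $q_1$ omits at most two values. In both cases, there is a smooth form $\eta$ with compact support in $\mathcal R$ such that
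$$0\leq\eta\leq\tfrac54\,q_1^\star\FS\qquad\mbox{and}\qquad\int\eta>a\int\FS.$$
For the appropriate $\varepsilon>0$, we can solve $dd^c\varphi=\varepsilon\beta+a\,\FS-\eta$ on $\Proj^1$. The solution is smooth on $\mathcal R$. It is bounded, because $\beta/\FS$ lies in $L^{t}(\Proj^1)$ for some $t>1$. Off the critical points of $q_1$, the function $\kappa=e^\varphi\beta/q_1^\star\FS$ satisfies
\begin{equation}\label{eqn:kappa}dd^c\log\kappa=\varepsilon\beta-\eta+2\,q_1^\star\FS\geq\varepsilon\beta+\tfrac34\,q_1^\star\FS.\end{equation}

$\bullet$ {\it A form on $W$.} The form $\Psi_0=\omega_M^2/(\|P_0\|^2+\|P_1\|^2)^{1/2}$ is continuous on $W$ and vanishes exactly on the exceptional curves. Away from them, (\ref{eqn:H}) gives
\begin{equation}\label{eqn:Psi0}dd^c\log\Psi_0\geq\omega_M-\tfrac12\,Q_W^\star\FS.\end{equation}
Near each critical point, $Q_W=\mbox{const}+v_1v_2$ in suitable coordinates. Let $m$ be a smooth function equal to $|v_1|^2+|v_2|^2$ near these points and positive elsewhere. Then $\omega_W\wedge Q_W^\star\FS\asymp m\,\omega_W^2$. Near the critical points, $dd^c\log m\geq 0$ and $dd^cm^\delta\gtrsim m^{\delta-1}\omega_W$ for each $\delta>0$. So we can choose $\delta>0$, and then $\delta'>0$, so small that $u=\delta\log m+\delta'm^\delta$ satisfies
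\begin{equation}\label{eqn:u}\tfrac14\,\omega_W+dd^cu\gtrsim m^{\delta-1}\omega_W\qquad\mbox{on }\{m>0\}.\end{equation}

$\bullet$ {\it The form on $\C^2$.} Put $\Psi=(\kappa\circ h)\,f_W^\star(e^u\Psi_0)$. In local coordinates, the Jacobian of $f_W$ is divisible by $q_1'\circ h$. This is clear where $Q_W$ is a submersion, since $dq=(q_1'\circ h)\,dh$. Near a critical point, the pullback of $dv_1\wedge dv_2$ is $(q_1'\circ h)\,(dv_1/v_1)\wedge dh$. The form $(dv_1/v_1)\wedge dh$ has no pole, because $h$ is locally constant on $\{v_1\circ f_W=0\}$.

Hence $\Psi$ is continuous on $\C^2$, smooth where it is positive, and not identically zero. Where it is positive, (\ref{eqn:kappa})--(\ref{eqn:u}) give $dd^c\log\Psi\gtrsim f_W^\star(m^{\delta-1}\omega_W)+h^\star\beta$. Keeping only the cross term of the square, we get
$$(dd^c\log\Psi)^2\gtrsim(\kappa\circ h)\,f_W^\star\big(m^{\delta-1}\omega_W\wedge Q_W^\star\FS\big)\asymp(\kappa\circ h)\,f_W^\star(m^\delta\omega_W^2)\gtrsim\Psi.$$
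We finish with the Ahlfors--Schwarz argument. At a maximum point of $\Psi/\omega_B^2$ in $B_r$, we have $dd^c\log\Psi\leq 3\,\omega_B$. So $\Psi\lesssim\omega_B^2$ on $B_r$, with a constant independent of $r$. Letting $r\to\infty$ gives $\Psi=0$, a contradiction. \hfill$\Box$

\begin{Prop}\label{Prop:z-nonconstant} If $z$ is not constant, then $V(r)\geq e^{cr^2}$ for some $c>0$ and all large $r$.
\end{Prop}

\noindent{\it Proof.} By Lemma \ref{Lem:Z}(a), $Z$ has two holomorphic $2$-forms with no common zero whose quotient is $Q_Z$. Let $h_0,h_1$ be the coefficients of their pullbacks under $f_Z$ and put $J=|h_0|^2+|h_1|^2$. By Proposition \ref{Prop:dominant}, $J\not\equiv 0$. Moreover,
\begin{equation}\label{eqn:J}J\,d\lambda\asymp f_Z^\star\omega_Z^2\lesssim d\mu\qquad\mbox{and}\qquad dd^c\log J\geq q^\star\FS.\end{equation}
Restrict to a line on which $J\not\equiv 0$ and $z$ is not constant. Let $a(r)$ be the mass of $q^\star\FS$ on the disc $D_r$ of that line. By Lemma \ref{Lem:Jensen}, it suffices to show that $a(r)\gtrsim r^2$ for large $r$.

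There are $\varepsilon_0,C_0>0$ such that every holomorphic map $g:D_1\to W$ with $\int g^\star Q_W^\star\FS\leq\varepsilon_0$ has $|(z\circ g)'(0)|\leq C_0$. Otherwise, Brody's reparametrisation lemma [Bro78] would give a non-constant entire curve in a fibre of $Q_W$.

Let $t\geq C_0/r$. It follows that each point of $D_r$ where $|z'|>t$ is the centre of a disc of radius $C_0/t$ on which $q^\star\FS$ has mass $>\varepsilon_0$. By Fubini's theorem, these points form a set of area $\leq C_1a(2r)/t^2$, where $C_1=\pi C_0^2/\varepsilon_0$. For any fixed $t_0>0$ and all large $r$, we therefore have
$$\int_{D_r}|z'|\,d\lambda\leq\pi r^2t_0+C_1\,a(2r)/t_0.$$
The mean of $|z'|$ over $D_r$ is positive and non-decreasing in $r$. Taking for $t_0$ half of its value at $r=1$, we get $a(2r)\gtrsim r^2$. \hfill$\Box$

\begin{Prop}\label{Prop:z-constant} If $z$ is constant and $f$ satisfies (i) of Definition \ref{Def:growth}, then $V(r)\geq e^{cr}$ for some $c>0$ and all large $r$.
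\end{Prop}

\noindent{\it Proof.} All unmarked integrals are over $B_r$, and the constants do not depend on $r$. Put
$$\mathcal V(r)=\int\chi^2d\mu,\qquad\mathcal E(r)=\int_0^r2t\,I(t)\,dt=\int d\tau\wedge d^c\tau\wedge f^\star\omega=\int\chi\,dd^c\tau\wedge f^\star\omega,$$
where the last equality follows from (\ref{eqn:I}). We will show that $\mathcal V\lesssim\mathcal E$. Let $J$ be as in (\ref{eqn:J}) and define $J_1$ by $J_1\,d\lambda=q^\star\FS\wedge f_Z^\star\omega_Z$. Then $J_1\lesssim J$.

\vspace{1ex}

$\bullet$ Since $z$ is constant, $f_W$ takes its values in a smooth rational curve on which $Q_W$ is not constant. On this curve, $\omega_W=c_1Q_W^\star\FS+dd^c\psi_1$ with $c_1>0$ and $\psi_1$ smooth. Put $\omega'=\omega_Z+c_1Q_Z^\star\FS$. Solving a Laplace equation on $Z$, we can write $\omega'^2=(c_2Q_Z^\star\FS+dd^c\psi_2)\wedge\omega_Z$ with $\psi_2$ smooth. Hence
$$f^\star\omega^2=c_2J_1\,d\lambda+dd^c(\psi_1\circ f_W)\wedge(f^\star\omega+f_Z^\star\omega')+dd^c(\psi_2\circ f_Z)\wedge f_Z^\star\omega_Z.$$
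Multiply by $\chi^2$ and integrate by parts. The functions $\psi_1,\psi_2$ are bounded and $dd^c\chi^2=2\,d\tau\wedge d^c\tau-2\chi\,dd^c\tau$, so
\begin{equation}\label{eqn:V-J1}\mathcal V\lesssim\int\chi^2J_1\,d\lambda+\mathcal E.\end{equation}

$\bullet$ By (\ref{eqn:J}), $dd^cJ\geq J\,q^\star\FS$. Also, $dd^c\chi^5\leq 20\,\chi^5\omega_B$. Another integration by parts gives
$$\int\chi^5J\,q^\star\FS\wedge\omega_B\leq\int J\,dd^c\chi^5\wedge\omega_B\lesssim r^2\int\chi^2J\,d\lambda\lesssim r^2\,\mathcal V.$$
Semi-positive $(1,1)$-forms $\eta_1,\eta_2$ satisfy $(\eta_1\wedge\eta_2)\cdot\omega_B^2\lesssim(\eta_1\wedge\omega_B)\cdot(\eta_2\wedge\omega_B)$ pointwise. Therefore
$$(\chi^2J_1\,d\lambda)^2\lesssim r^{-2}\,\big(\chi^5J\,q^\star\FS\wedge\omega_B\big)\cdot\big(\chi^2f^\star\omega\wedge\omega_B\big).$$
The last factor has integral $2\mathcal E$. So the Cauchy--Schwarz inequality gives $\int\chi^2J_1\,d\lambda\lesssim\sqrt{\mathcal V\mathcal E}$. Together with (\ref{eqn:V-J1}), this proves that $\mathcal V\lesssim\mathcal E$.

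\vspace{1ex}

$\bullet$ By (i), for large $r$ we have
$$\mathcal E(r)\lesssim r\int_0^r2t\,V(t)\,dt=r\int\chi\,d\mu=\tfrac14\,\mathcal V'(r).$$
Thus $\mathcal V\lesssim\mathcal V'$, and $\mathcal V$ grows at least exponentially. So does $V$, since $\mathcal V(r)\leq r^4V(r)$. \hfill$\Box$

\subsection{An entire map satisfying the Ahlfors condition}

The base points of the pencil have distinct images in $T$. So there is an entire function $w_0(z)$ whose graph passes through all their lifts to $\C\times\C$. The non-degenerate map
$$g:\C^2\longrightarrow M,\qquad g(z,y)=(z\bmod\Lambda,\ w_0(z)+e^y),$$
omits the base points, and we regard it as a map to $W$. Applying Lemma \ref{Lem:Z}(b) to $Q_W\circ g$, we get a holomorphic map $F:\C^2\times\C\to X$ with $W$-component $g(b)$ and a number $r_0>0$ such that
\begin{equation}\label{eqn:log}\alpha\circ F(b,t)=F(b,\,t+\ell(b))\qquad\mbox{for }|b|<r_0.\end{equation}
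Put $f_0=F(\cdot,0)$. Its $Z$-component is non-degenerate by Proposition \ref{Prop:dominant}.

\begin{Prop}\label{Prop:balls} For every $\varepsilon>0$, there are an integer $k\geq 1$ and a linear map $L:\C^2\to\C^2$ such that $\alpha^k\circ f_0\circ L$ satisfies $1+A(1)<\varepsilon\,V(1)$.
\end{Prop}

\noindent{\it Proof.} Let $L(x)=(Rx_1,Nx_2)$ with $R,N\geq 1$. Implicit constants will not depend on $R$, $N$ or $k$. Write $f_0\circ L=(f_W,f_Z)$ and, for $c\in\Proj^1$, let $\Gamma_c$ be the divisor $\{Q_W\circ f_W=c\}$ of $\C^2$.

Let $k$ run through the sequence of Lemma \ref{Lem:Z}(c). Pullback under $f_Z$ is weakly continuous on closed positive $(1,1)$-currents. Indeed, $f_Z$ is locally biholomorphic off a curve, so it preserves the $L^1_{loc}$ convergence of plurisubharmonic potentials. Hence
$$\frac{1}{m_k}\,(\alpha^k\circ f_Z)^\star\omega_Z\longrightarrow\int_{\Proj^1}[\Gamma_c]\,d\nu(c).$$
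Let $V_k$, $A_k$ and $I_k$ be the functions attached to $\alpha^k\circ f_0\circ L$. The $W$-component of this map is $f_W$, and $f_W^\star\omega_W\gtrsim R^2\,i\,dx_1\wedge d\bar x_1$. Using (\ref{eqn:I}), we get
\begin{align}
\liminf_k\frac{V_k(1/2)}{m_k}&\gtrsim R^2\int_{\Proj^1}\bigg(\int_{\Gamma_c\cap B_{1/2}}i\,dx_1\wedge d\bar x_1\bigg)d\nu(c),\label{eqn:Vk}\\
\limsup_k\frac{I_k(1)}{m_k}&\lesssim\int_{\Proj^1}\bigg(\int_{\Gamma_c\cap\overline B_1}i\,dx_1\wedge d\bar x_1+i\,dx_2\wedge d\bar x_2\bigg)d\nu(c).\label{eqn:Ik}
\end{align}
We estimate the inner integrals by counting the points of $\Gamma_c$ on lines parallel to the axes.

\vspace{1ex}

$\bullet$ Fix $x_1$, hence $z$. The member $c$ of the pencil meets $\{z\}\times\Proj^1$ in a fixed number of points $w$, counted with multiplicity. Each gives $\lesssim N$ solutions of $w_0(z)+e^{Nx_2}=w$ with $|x_2|\leq 1$. For $z$ outside a discrete set, none of these $w$ equals $w_0(z)$ or $\infty$, since the member contains no entire curve. Each then gives asymptotically $N/4\pi$ solutions with $|x_2|<1/4$, as $N\to\infty$.

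\vspace{1ex}

$\bullet$ Fix $x_2$. The entire curves $z\mapsto(z,\,w_0(z)+w)$ in $M$, with $w\in\Proj^1$, form a compact family. None lies in a member of the pencil. So each meets each member at most $C(R)$ times over $\{|z|\leq R\}$, where $C(R)$ depends only on $R$.

\vspace{1ex}

The right side of (\ref{eqn:Ik}) is thus $\lesssim N+C(R)$. By Fatou's lemma, the right side of (\ref{eqn:Vk}) is $\gtrsim R^2N$ once $N$ is large in terms of $R$. Choosing $N$, and then $k$, large enough, we get
$$V_k(1/2)\geq R\qquad\mbox{and}\qquad I_k(1)\lesssim R^{-2}\,V_k(1/2).$$
Let $\epsilon$ be the minimum of $A_k/V_k$ on $[\frac12,1]$. By (\ref{eqn:coarea}) and (\ref{eqn:I}), $\epsilon^2\leq I_k(1)\,V_k'/V_k^2$ on this interval. Integrating, we find $\epsilon^2\leq 2I_k(1)/V_k(1/2)\lesssim R^{-2}$. So some $r\in[\frac12,1]$ has $1+A_k(r)\lesssim V_k(r)/R$. It remains to take $R$ large and to replace $L$ by $rL$. \hfill$\Box$

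\vspace{2ex}

The integer $k$ depends on $\varepsilon$, while Theorem \ref{The:gluing} needs a single map $\Xi$. By (\ref{eqn:log}), the maps $\alpha^k\circ F$ differ only by a change of the variable $t$ when $|b|<r_0$. We will glue them along real hypersurfaces on which $b$ stays this small.

\begin{Prop}\label{Prop:chart} There is a holomorphic map $\Xi:\C^4\to X$ such that, for every $k\geq 1$ and every ball $B\subset\C^2$, the restriction of $\alpha^k\circ f_0$ to $B$ factors holomorphically through $\Xi$.
\end{Prop}

\noindent{\it Proof.} $\bullet$ {\it A Fatou--Bieberbach domain.} The automorphism
$$(x_1,x_2,y)\longmapsto\Big(x_1^2+\frac y2,\ x_2^2+\frac{x_1}2,\ \frac{x_2}2\Big)$$
of $\C^3$ has an attracting fixed point at $0$. Its basin $D$ is therefore biholomorphic to $\C^3$ ([RR88, Appendix]). Put $\|x\|=\max(|x_1|,|x_2|)$. The region $\|x\|\geq\max(2,|y|)$ is mapped into itself, and there $\|x\|$ is multiplied by at least $3/2$. Hence
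\begin{equation}\label{eqn:FB}\|x\|<\max(2,|y|)\qquad\mbox{on } D.\end{equation}
The function $y$ is holomorphic and non-constant on $D\simeq\C^3$, so it has dense image. For each $j\in\Z$, choose $y_j$ with $j<\mbox{Im}\,y_j<j+1$ such that the open set $D_j=\{x\in\C^2:(x,y_j)\in D\}$ is not empty.

\vspace{1ex}

$\bullet$ {\it A map to $\C^2$.} We use the Carleman approximation theorem in the form due to Keldysh and Lavrentiev (see [Gai87, Chapter IV]). Let $K\subset\C$ be closed with empty interior, and suppose that $\Proj^1\setminus K$ is connected and locally connected at $\infty$. Then every continuous function on $K$ can be approximated by entire functions to within any positive continuous error function.

Apply this to $K=\{\mbox{Im}\,y\in\Z\}\cup\{y_j:j\in\Z\}$, and to functions that vanish on the lines and take suitable values at the $y_j$. Thanks to (\ref{eqn:FB}), we get entire maps $\varphi:\C\to\C$ and $\psi:\C\to\C^2$ such that $b(x,y):=\varphi(y)\,x+\psi(y)$ satisfies
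$$|b|<r_0\ \mbox{ on }D\cap\{\mbox{Im}\,y\in\Z\},\qquad\mbox{and}\qquad b(D_j\times\{y_j\})\supset B_j\ \mbox{ for all } j\geq 1.$$

$\bullet$ {\it Gluing.} Choose integers $k_j$, $j\in\Z$, such that every $k\geq 1$ equals $k_j$ for infinitely many $j\geq 1$. Consider the open subsets of $D$
$$N_j=\{|\mbox{Im}\,y-j|<1/3,\ |b|<r_0\},\qquad U_j=N_j\cup\{j<\mbox{Im}\,y<j+1\}\cup N_{j+1}.$$
The $U_j$ cover $D$, and their only overlaps are $U_{j-1}\cap U_j=N_j$. Solving the first Cousin problem on $D\simeq\C^3$, we find $\eta_j\in\Oc(U_j)$ such that
$$\eta_{j-1}-\eta_j=(k_j-k_{j-1})\,\ell\circ b\qquad\mbox{on } N_j.$$
By (\ref{eqn:log}), the maps $\alpha^{k_j}\circ F\big(b(x,y),\,t+\eta_j(x,y)\big)$, defined on $U_j\times\C$, agree on the overlaps. They define $\Xi$ on $D\times\C\simeq\C^4$.

For $x\in D_j$, we have $\Xi(x,y_j,-\eta_j(x,y_j))=\alpha^{k_j}\circ f_0(b(x,y_j))$. For $j\geq 1$, the affine map $b(\cdot,y_j)$ is invertible and sends $D_j$ onto a set containing $B_j$. This is the required factorisation. \hfill$\Box$

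\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:p2}.} By Propositions \ref{Prop:z-nonconstant} and \ref{Prop:z-constant}, no non-degenerate holomorphic map $\C^2\to X$ has subexponential growth. By Propositions \ref{Prop:balls} and \ref{Prop:chart}, $\Xi$ satisfies the hypothesis of Theorem \ref{The:gluing}. So some such map satisfies the Ahlfors condition. \hfill$\Box$

\vspace{2ex}

Theorem \ref{The:main}(a) now follows from Theorems \ref{The:p3} and \ref{The:p2} and the reduction at the end of \S\ref{section:growth}.

\section{The remaining implications}\label{section:rest}

\noindent{\it Proof of Theorem \ref{The:main}(b).} If no non-constant entire curve is tangent to $E$, both notions hold trivially. Suppose that such a curve exists. Subexponential growth implies the Ahlfors condition ([KP25, \S4.3]), so it suffices to find one of subexponential growth. We follow [Khe26] and [Mar26].

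Tangency to $E$ is preserved by reparametrisations and by limits. So Brody's lemma gives a non-constant $g:\C\to X$ tangent to $E$ with $V_g(r)\lesssim r^2$. For $p=1$ we have $I(r)=4\pi r^2$, so (i) means that $V(r)\gtrsim r$.

If $\liminf\log V_g(r)/\log r>0$, take $f(x)=g(x^k)$ with $k$ large. Then $r\lesssim V_f(r)\lesssim r^{2k}$ for large $r$. Otherwise, take $f(x)=g(e^x)$. Counting preimages under the exponential gives $r\lesssim V_f(r)\lesssim r\,V_g(e^r)$ for large $r$. In both cases $f$ satisfies (i) and (ii). \hfill$\Box$

\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:main}(c).} There are smooth Kobayashi hyperbolic hypersurfaces $X\subset\Proj^{n+1}$, by [MN96] and the openness of hyperbolicity [Bro78]. Such an $X$ is strongly partially $p$-hyperbolic for every $E$. It is simply connected, so a partially $p$-K\"ahler hyperbolic structure would make $\omega_E^p$ exact. This is impossible, because $\int_X\omega_E^p\wedge\omega^{n-p}>0$ for any K\"ahler form $\omega$. \hfill$\Box$

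\vspace{2ex}

We end with a strengthening of (I) for a large class of projective manifolds. It rests on Yamanoi's theorem [Yam10]: if a projective manifold contains a Zariski dense entire curve, then every finite-dimensional complex representation of its fundamental group has virtually abelian image.

\begin{Prop}\label{Prop:linear} Let $X$ be a projective manifold whose fundamental group embeds in some $GL_N(\C)$. If $X$ is {\bf partially $p$-K\"ahler hyperbolic} in the $E$-directions, then there is {\bf no} non-degenerate holomorphic map $f:\C^p\to X$ tangent to $E$, whatever its growth.
\end{Prop}

\noindent{\it Proof.} Suppose that $f$ exists and let $Y$ be a projective resolution of the Zariski closure of its image. Composing $f$ with a dense entire curve in $\C^p$, we get a Zariski dense entire curve in $Y$. So the image $\Gamma$ of $\pi_1(Y)$ in $\pi_1(X)$ is virtually abelian, hence amenable.

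Let $\Omega$ be the pullback of $\omega_E^p$ to $Y$. It has a bounded primitive on the Galois cover of $Y$ with group $\Gamma$. Averaging this primitive over F\o lner sets and taking a weak limit, we see that $\Omega$ is exact on $Y$. A positive exact form on a compact K\"ahler manifold vanishes. Hence $f^\star\omega_E^p=0$. This is absurd, since $f$ is non-degenerate and tangent to $E$, on which $\omega_E$ is positive definite. \hfill$\Box$

\vspace{2ex}

The statement fails for non-K\"ahler manifolds, as the compact quotients of $SL_2(\C)$ show ([MP23]). We do not know whether the linearity assumption can be removed.

\vspace{3ex}

\noindent{\bf References.}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[BL00]\, G. Buzzard, S. Lu --- {\it Algebraic Surfaces Holomorphically Dominable by $\C^2$} --- Invent. Math. {\bf 139} (2000), 617--659.

[Bro78]\, R. Brody --- {\it Compact Manifolds and Hyperbolicity} --- Trans. Amer. Math. Soc. {\bf 235} (1978), 213--219.

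[CFX25]\, Y. Chen, J. E. Forn\ae ss, S.-Y. Xie --- {\it Generating All Ahlfors Currents by a Single Entire Curve} --- arXiv:2511.12473.

[CG72]\, J. Carlson, P. Griffiths --- {\it A Defect Relation for Equidimensional Holomorphic Mappings Between Algebraic Varieties} --- Ann. of Math. {\bf 95} (1972), 557--584.

[dT10]\, H. de Th\'elin --- {\it Ahlfors' Currents in Higher Dimension} --- Ann. Fac. Sci. Toulouse Math. (6) {\bf 19} (2010), 121--133.

[FM94]\, R. Friedman, J. Morgan --- {\it Smooth Four-Manifolds and Complex Surfaces} --- Springer, 1994.

[FS77]\, J. E. Forn\ae ss, E. L. Stout --- {\it Polydiscs in Complex Manifolds} --- Math. Ann. {\bf 227} (1977), 145--153.

[Gai87]\, D. Gaier --- {\it Lectures on Complex Approximation} --- Birkh\"auser, 1987.

[Khe25]\, A. Khelifati --- {\it Deformations of Non-K\"ahler Hyperbolicity Notions and Modifications of Degenerate Balanced Manifolds} --- arXiv:2512.19284.

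[Khe26]\, A. Khelifati --- {\it Geometric Properties and Deformations of $p$-Cyclically Hyperbolic Compact Complex Manifolds} --- arXiv:2612.38870.

[Kod63]\, K. Kodaira --- {\it On Compact Analytic Surfaces II, III} --- Ann. of Math. {\bf 77} (1963), 563--626; {\bf 78} (1963), 1--40.

[KP25]\, H. Kasuya, D. Popovici --- {\it Partially Hyperbolic Compact Complex Manifolds} --- Rev. Mat. Iberoam. {\bf 41} (2025), no. 5, 1795--1832; arXiv:2304.01697.

[Lie78]\, D. Lieberman --- {\it Compactness of the Chow Scheme: Applications to Automorphisms and Deformations of K\"ahler Manifolds} --- Lecture Notes in Math. {\bf 670}, Springer, 1978, 140--186.

[Mar26]\, S. Marouani --- {\it Non-K\"ahler Hyperbolicity: Surfaces and Codimension One} --- arXiv:2611.07098.

[MN96]\, K. Masuda, J. Noguchi --- {\it A Construction of Hyperbolic Hypersurface of $\Proj^n(\C)$} --- Math. Ann. {\bf 304} (1996), 339--362.

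[MP23]\, S. Marouani, D. Popovici --- {\it Balanced Hyperbolic and Divisorially Hyperbolic Compact Complex Manifolds} --- Math. Res. Lett. {\bf 30} (2023); arXiv:2107.08972.

[NW11]\, J. Noguchi, J. Winkelmann --- {\it Order of Meromorphic Maps and Rationality of the Image Space} --- arXiv:1103.5822.

[RR88]\, J.-P. Rosay, W. Rudin --- {\it Holomorphic Maps from $\C^n$ to $\C^n$} --- Trans. Amer. Math. Soc. {\bf 310} (1988), 47--86.

[Shi90]\, T. Shioda --- {\it On the Mordell--Weil Lattices} --- Comment. Math. Univ. St. Pauli {\bf 39} (1990), 211--240.

[Yam10]\, K. Yamanoi --- {\it On Fundamental Groups of Algebraic Varieties and Value Distribution Theory} --- Ann. Inst. Fourier {\bf 60} (2010), 551--563.

}

\end{document}
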